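\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathsf{K}}
\newcommand{\D}{D_{\mathsf{K}}}
\newcommand{\SCC}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\THS}{\textsc{Topological Hitting Set}}

\title{Topological hitting sets on surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a nontrivial $\mathbb{Z}_2$-cycle $\zeta$ in a simplicial complex, \THS{} asks for the fewest simplices that together meet all cycles homologous to $\zeta$. Bauer, Rathod and Zehavi proved that on a triangulated closed surface the problem is solvable in polynomial time, and that its minimal solutions are cocycles. We derive their theorem from two lemmas of a few lines each. The first uses only parity and holds in every complex. The second uses only shortest paths. The resulting algorithm is a breadth-first search from each triangle and takes quadratic time. The same two lemmas justify the original algorithm, including its computation of a minimum cohomology basis.
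\end{abstract}

\section{Introduction}

A cut in a graph can be viewed in two ways. It is a set of edges that meets every path between two terminals, and, when it is minimal, it is the coboundary of a set of vertices. The first view says what a cut achieves, and the second is what algorithms exploit.

Bauer, Rathod and Zehavi~\cite{BRZ21} carried the first view over to simplicial complexes. In their problem \THS{}, the paths are replaced by the cycles of one homology class. For example, let $\zeta$ be a meridian of a triangulated torus, and walk once around the torus in the longitudinal direction, stepping from triangle to triangle. The edges crossed on the way meet every cycle homologous to $\zeta$. The main result of~\cite{BRZ21} is that on any closed surface the minimal solutions come from closed walks of this kind, and that a smallest one can be found in polynomial time.

In this paper, we give a short and self-contained proof of that result.

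\subsection{Related work}

The proof in~\cite[Section~5]{BRZ21} traces a minimal solution across the surface and then moves cycles along it, triangle by triangle. It consists of nine lemmas, and it also calls on a connectivity lemma for Hasse graphs and on an algorithm for minimum homology bases~\cite{EW,BCFN}. The result was published in~\cite{BRZ23}, where the problem is named \textsc{Homological Hitting Set}. Our comparisons are with the text of~\cite{BRZ21}; of~\cite{BRZ23} we have seen only the abstract.

Roos Hoefgeest and Slot~\cite{RS} study a more general problem under the name \emph{minimum homological cut}. They express minimum edge cuts as sparsest solutions of a linear system, which is closely related to Lemma~\ref{lem:parity} below. Using Alexander duality, they also reduce the codimension-one problem for $d$-complexes in $\mathbb{R}^d$ to shortest paths in a dual graph. That reduction does not cover closed surfaces, which do not embed in the plane. Shortest closed curves on a surface subject to linear conditions on their homology class are computed with covering spaces by Borradaile et al.~\cite{BCFN} and by Bulavka, Colin de Verdi\`ere and Fuladi~\cite{BCF}. Their methods are more elaborate than ours, and faster when the genus is small.

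Both ideas in our proof are classical. Lemma~\ref{lem:parity} is the parity argument for blockers of binary clutters, which goes back to Lehman~\cite{Lehman}; see also~\cite[Part~VIII]{Schrijver}. The closed walks in Lemma~\ref{lem:short} and the greedy selection in Theorem~\ref{thm:basis} come from Horton's algorithm for minimum cycle bases~\cite{Horton}. Such walks were used for shortest cycles by Itai and Rodeh~\cite{IR}, and on surfaces by Thomassen~\cite{Thomassen} and by Erickson and Whittlesey~\cite{EW}. Our contribution is to show that these two ideas give the whole theorem. No result from these works is assumed.

\section{Summary of results}

\noindent\textbf{Surfaces.}
Let $\zeta$ be a nontrivial $1$-cycle on a triangulated closed surface with $n$ simplices. We prove the following statements, which make up the main result of~\cite{BRZ21}.
\begin{enumerate}
\item An optimal solution can be computed in polynomial time, and in fact in $O(n^2)$ time (Theorem~\ref{thm:main}).
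\item The minimal solutions are exactly the circles of the dual graph that share an odd number of edges with $\zeta$. In particular, they are nontrivial cocycles (Theorem~\ref{thm:structure}).
\item The algorithm of~\cite{BRZ21}, which selects a solution from a minimum cohomology basis, is correct and runs in polynomial time (Theorem~\ref{thm:basis}).
\end{enumerate}

\noindent\textbf{General complexes.}
Lemma~\ref{lem:parity} shows that minimal solutions are nontrivial cocycles in every complex and every dimension, which answers a question at the end of~\cite[Section~5]{BRZ21}. Our algorithm also extends to weights and to surfaces with boundary (Remark~\ref{rem:extension}). The latter extension was anticipated in~\cite[Section~8]{BRZ21}.

\section{Preliminaries}

\subsection{Homology and cohomology}

Complexes are finite and coefficients lie in $\mathbb{Z}_2$. Both chains and cochains are identified with sets of simplices, so that addition is symmetric difference. Evaluation of a cochain on a chain is then the bilinear form
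\[
\ip{A}{B}=|A\cap B| \bmod 2 .
\]
The homology class $[\zeta]$ of an $r$-cycle $\zeta$ consists of the cycles $\zeta+\partial c$, where $c$ is an $(r+1)$-chain. A cycle is \emph{nontrivial} if it is not a boundary. A set $\eta$ of $r$-simplices is a \emph{cocycle} if $\ip{\eta}{\partial\tau}=0$ for every $(r+1)$-simplex $\tau$. Thus a cocycle takes the same value on all cycles of $[\zeta]$. A coboundary $\delta a$ vanishes on every cycle $\zeta$, because $\ip{\delta a}{\zeta}=\ip{a}{\partial\zeta}=0$. A cocycle is \emph{nontrivial} if it is not a coboundary.

A \emph{cohomology basis} is a list of $1$-cocycles whose classes form a basis of $\mathsf{H}^1(\K)$. It is \emph{minimum} if the sum of the sizes of its members is as small as possible.

\subsection{The dual graph of a surface}\label{sec:dual}

Let $\K$ be a triangulated closed surface, not necessarily connected or orientable. The \emph{dual graph} $\D$ has the triangles of $\K$ as its nodes. Each edge of $\K$ lies in exactly two triangles, and we regard it also as the edge of $\D$ joining them. A \emph{circle} is the edge set of a simple closed path in $\D$.

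For a set $\eta$ of edges, the degree of a node $\tau$ in $\eta$ is $|\eta\cap\partial\tau|\le 3$. Hence
\[
\eta\text{ is a cocycle}
\iff \text{all degrees in }\eta\text{ are even}
\iff \eta\text{ is a disjoint union of circles.}
\]
This is the only property of surfaces that we use.

\section{Problem definition}

A \emph{hitting set} for an $r$-cycle $\zeta$ is a set of $r$-simplices that intersects every cycle in $[\zeta]$. It is \emph{minimal} if no proper subset is a hitting set, and \emph{optimal} if no hitting set has fewer elements.

\medskip
\noindent\textbf{Problem} (\THS).

\smallskip
\begin{tabular}{ll}
\textsc{Instance}: & A simplicial complex $\K$ and a nontrivial $r$-cycle $\zeta$ of $\K$.\\
\textsc{Task}: & Find an optimal hitting set for $\zeta$.
\end{tabular}

\medskip
Since $\zeta$ is nontrivial, all cycles in $[\zeta]$ are nonempty, so hitting sets exist. From now on $\zeta$ is fixed, and a set $A$ of $r$-simplices is called \emph{odd} if $\ip{A}{\zeta}=1$. By linearity, an odd sum has an odd summand. No coboundary is odd.

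\section{\THS{} on surfaces}

Throughout this section, except in Lemma~\ref{lem:parity} and the remarks, $\K$ is a triangulated closed surface with $n$ simplices and $\zeta$ is a nontrivial $1$-cycle. We will show that Algorithm~\ref{alg:bfs} solves the problem.

\begin{algorithm}[H]
\caption{\THS{} on surfaces by breadth-first search}\label{alg:bfs}
\begin{algorithmic}[1]
\State From every triangle $s$, grow a breadth-first search tree in $\D$.
\State For every $s$ and every edge $e$ in its component, consider the closed walk that follows the tree from $s$ to one end of $e$, crosses $e$, and follows the tree back to $s$.
\State Choose a shortest of these walks that traverses edges of $\zeta$ an odd number of times in total. Return its edge set, reduced modulo $2$.
\end{algorithmic}
\end{algorithm}

The first lemma turns hitting sets into cocycles.

\begin{lemma}\label{lem:parity}
Let $\zeta$ be a nontrivial $r$-cycle in any simplicial complex. Every odd cocycle is a hitting set, and every minimal hitting set is an odd cocycle.
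\end{lemma}

\begin{proof}
An odd cocycle takes the value $1$ on every cycle in $[\zeta]$, so it intersects each of them.

Let $\SCC$ be a minimal hitting set. By minimality, for each $e\in\SCC$ there is a cycle $\zeta_e\in[\zeta]$ with $\zeta_e\cap\SCC=\{e\}$. For any $(r+1)$-simplex $\tau$, the cycle
\[
\partial\tau+\sum_{e\in\SCC\cap\partial\tau}\zeta_e
\]
avoids $\SCC$, since each element of $\SCC\cap\partial\tau$ occurs twice and no other element of $\SCC$ occurs. If $|\SCC\cap\partial\tau|$ were odd, this cycle would lie in $[\zeta]$, which is impossible. So $\SCC$ is a cocycle. Finally, $\SCC$ is nonempty, and any $e\in\SCC$ gives $\ip{\SCC}{\zeta}=\ip{\SCC}{\zeta_e}=1$.
\end{proof}

The second lemma concerns the walks in Algorithm~\ref{alg:bfs}.

\begin{definition}[Candidates]
Let $P_s(\tau)$ be the edge set of the path from $s$ to $\tau$ in the breadth-first search tree of $s$. This is a shortest path in $\D$. For an edge $e$ with ends $\sigma,\tau$ in the component of $s$, the \emph{candidate} $\lambda_{s,e}$ and its \emph{length} $\ell_{s,e}$ are
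\[
\lambda_{s,e}=P_s(\sigma)+\{e\}+P_s(\tau),
\qquad
\ell_{s,e}=|P_s(\sigma)|+1+|P_s(\tau)| .
\]
\end{definition}

A candidate is a closed walk reduced modulo $2$, so it has even degrees and is a cocycle. Also $|\lambda_{s,e}|\le\ell_{s,e}$. In these terms, Algorithm~\ref{alg:bfs} returns an odd candidate of least length.

\begin{lemma}\label{lem:short}
Every $1$-cocycle $\eta$ is a sum of candidates, each of length at most $|\eta|$.
\end{lemma}

\begin{proof}
Since $\eta$ is a disjoint union of circles, it suffices to treat one circle $C$. Fix a node $s$ on $C$. Then $C=\sum_{e\in C}\lambda_{s,e}$, because the path $P_s(\tau)$ occurs twice in this sum for each node $\tau$ of $C$. If $e\in C$ has ends $\sigma,\tau$, then $C\setminus\{e\}$ is a path from $\sigma$ to $\tau$ through $s$. Therefore $|P_s(\sigma)|+|P_s(\tau)|\le|C|-1$, that is, $\ell_{s,e}\le|C|$.
\end{proof}

Together, the two lemmas give the main theorem.

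\begin{theorem}\label{thm:main}
On a triangulated closed surface, Algorithm~\ref{alg:bfs} returns an optimal solution of \THS{} in $O(n^2)$ time.
\end{theorem}

\begin{proof}
An optimal hitting set $\SCC$ is minimal, so it is an odd cocycle by Lemma~\ref{lem:parity}. By Lemma~\ref{lem:short}, it is a sum of candidates of length at most $|\SCC|$, and one of them must be odd. The algorithm therefore returns an odd cocycle with at most $|\SCC|$ edges. This is a hitting set by Lemma~\ref{lem:parity}.

For each $s$, the search takes $O(n)$ time, including the computation of $|P_s(\tau)|$ and $\ip{P_s(\tau)}{\zeta}$ at every node $\tau$ from the values at its parent. The length and parity of each candidate then take constant time. Only the chosen candidate is written out.
\end{proof}

The two remaining statements of~\cite{BRZ21} follow from the same lemmas. We begin with the description of minimal solutions.

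\begin{theorem}\label{thm:structure}
The minimal hitting sets are exactly the odd circles, and they are nontrivial cocycles. For a circle $C$, the following are equivalent:
\begin{enumerate}
\item[(a)] $C$ is a hitting set;
\item[(b)] every cycle in $[\zeta]$ shares an odd number of edges with $C$;
\item[(c)] some cycle in $[\zeta]$ shares an odd number of edges with $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:parity}, a minimal hitting set is an odd cocycle, and hence nontrivial. One of its circles is odd, is therefore a hitting set, and by minimality is the whole set. Since no circle properly contains another, a circle that is a hitting set is minimal, and thus odd. Conversely, an odd circle is a hitting set by Lemma~\ref{lem:parity}. So (a) says that $C$ is odd. So do (b) and (c), because the cocycle $C$ is constant on $[\zeta]$.
\end{proof}

Next, we recover the algorithm of~\cite{BRZ21}.

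\begin{theorem}\label{thm:basis}
Every minimum cohomology basis has an odd member, and a smallest odd member is an optimal hitting set. A minimum cohomology basis can be computed in polynomial time.
\end{theorem}

\begin{proof}
Write an optimal hitting set $\SCC$, which is an odd cocycle, as a coboundary plus a sum of distinct members of the given basis. One of these members, say $\nu$, is odd. Exchanging $\nu$ for $\SCC$ gives another cohomology basis, so $|\nu|\le|\SCC|$. As every odd member is a hitting set, the first claim follows.

To compute a basis, scan the $O(n^2)$ candidates in order of nondecreasing length. Keep a candidate if it is not in the span of the coboundaries and the candidates already kept; Gaussian elimination decides this. Let $\nu_1,\dots,\nu_m$ be the kept candidates, in order. For every $k$, the classes of those of length at most $k$ span the classes of all candidates of length at most $k$. By Lemma~\ref{lem:short}, they span the classes of all cocycles with at most $k$ edges. In particular, $\nu_1,\dots,\nu_m$ is a cohomology basis. Let $\eta_1,\dots,\eta_m$ be any cohomology basis, sorted by size, and take $k=|\eta_i|$. The classes of $\eta_1,\dots,\eta_i$ are independent, so at least $i$ kept candidates have length at most $k$. Hence $|\nu_i|\le|\eta_i|$ for every $i$, and our basis is minimum.
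\end{proof}

\begin{remark}[Boundary, weights and other dimensions]\label{rem:extension}
Let $\K$ be any complex in which each $r$-simplex is a face of at most two $(r+1)$-simplices, and give the $r$-simplices nonnegative weights. Take the $(r+1)$-simplices and one extra node $\infty$ as the nodes of $\D$. Each $r$-simplex joins its two cofacets, with $\infty$ standing in for any that are missing. Loops and parallel edges are allowed.

A set of $r$-simplices is a cocycle exactly when its degrees are even at all nodes other than $\infty$. Its degree at $\infty$ is then even too, since the degrees have an even sum. So cocycles are again the edge-disjoint unions of circles. Moreover, some hitting set of minimum weight is minimal. The proofs of Lemma~\ref{lem:short} and Theorem~\ref{thm:main} now apply with weights in place of sizes and Dijkstra's algorithm in place of breadth-first search. They give a hitting set of minimum weight in $O(n^2\log n)$ operations. This covers surfaces with boundary, and codimension-one cycles in triangulated manifolds of any dimension.

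For $r=0$ no assumption on $\K$ is needed. The $0$-cocycles are the unions of vertex sets of components, so by Lemma~\ref{lem:parity} a smallest odd component is optimal.
\end{remark}

\begin{remark}[General complexes]
The abstract of~\cite{BRZ23} announces a $2$-complex whose unique minimal hitting set is not a cocycle. Under the definitions of~\cite{BRZ21}, which are the ones used here, Lemma~\ref{lem:parity} rules out such an example. We have not examined the example and cannot say whether it rests on different conventions. The theorem for surfaces is unaffected.
\end{remark}

\section{Conclusion and Discussion}

The tractability of \THS{} on surfaces rests on two separate facts. In every complex, an optimal solution is a smallest odd cocycle. On a surface, cocycles are unions of circles in a graph, and a smallest odd one is found with shortest paths. Only the second fact depends on the complex. The hardness results of~\cite{BRZ21,RS} for general complexes, which we have not revisited, thus concern the search for a smallest odd cocycle. It would be interesting to know for which other classes of complexes this search is tractable.

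\end{document}
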